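\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ui}{U^{\rm in}}
\newcommand{\Uo}{U^{\rm ob}}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title{Cloaking using complementary media for electromagnetic waves:\\ the critical radius and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
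\maketitle

\begin{abstract}
Nguyen proved that a complementary medium with loss $\delta$ cloaks a $C^2$ object in $B_{2r_2}\setminus B_{r_2}$ for the Maxwell equations, at any rate $\delta^\gamma$ with $\gamma<1/2$, when the outer radius $r_3$ of the scheme is large enough. We find the exact condition for isotropic objects. All smooth ones are cloaked if and only if $r_3\ge4r_2$, and at the rate $\delta^\gamma$, $0<\gamma<1$, if and only if $r_3\ge4^{1/(1-\gamma)}r_2$. Under the strict inequalities the objects may jump across smooth interfaces. For anisotropic objects we obtain every rate $\gamma<1$, assuming piecewise Lipschitz regularity only along one thin channel. In that case no universal threshold exists, and some H\"older continuous objects are not cloaked for any $r_3$. The analysis is based on reflections, Carleman estimates across interfaces, and an explicit Runge approximation.
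\end{abstract}

\section{Introduction}

A negative index material is a structure whose permittivity and permeability are both negative at the working frequency \cite{Ves}. Such media lead to equations with sign-changing coefficients. As the loss tends to zero, the solutions can blow up in one part of space while converging in another. This localized resonance is the main obstacle in justifying their applications.

One application, proposed by Lai et al.\ \cite{Lai}, is to hide an object by placing its complementary medium next to it. A modified scheme was justified by Nguyen \cite{Ng16} in the quasistatic regime, by Nguyen and Nguyen \cite{NN} for the Helmholtz equation, and by Nguyen \cite{Ng19} for the Maxwell equations. The scheme contains an empty layer $B_{r_3}\setminus B_{2r_2}$ around the object, and these works require $r_3/r_2$ to exceed an unspecified constant depending on the object. In \cite{Ng19} the object is of class $C^2$ and the rate is $\delta^\gamma$ with $\gamma<1/2$. Better acoustic rates were obtained in \cite{NgS} by a finer use of the dissipated power. Cloaking can fail when the empty layer is omitted altogether; see \cite{Ng17}, and \cite{NgP} for the Maxwell equations.

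A related phenomenon is cloaking via anomalous localized resonance. In the two-dimensional quasistatic regime, Milton and Nicorovici \cite{MN} found the critical radius $\sqrt{r_2r_3}$, in the notation below, for sources and polarizable dipoles near a plasmonic shell; see also \cite{ACKLM,KLSW}. Bodies of finite size were studied numerically in \cite{BL}. Objects that are small, or have small cross-section, and lie next to the shell were treated in \cite{Ng17,NgP}.

In this paper we show that $\sqrt{r_2r_3}$ is the exact size of the region in which complementary media cloak isotropic objects for the full Maxwell equations, and we find the optimal rate. We also determine how much regularity is needed for general objects.

We now describe the scheme. Let $B_r(x)$ be the open ball of $\mR^3$ with center $x$ and radius $r$, and let $B_r=B_r(0)$. Fix $k>0$ and $0<r_2<r_c<r_3<R$, and set $r_1=r_2^2/r_3$. In \cite{Ng19}, $r_c=2r_2$. An \emph{object} is $m=\operatorname{diag}(\eps,\mu)$, where $\eps,\mu$ are real, symmetric, bounded, measurable, uniformly elliptic $3\times3$ matrix functions on $\mR^3$, equal to $I$ outside $B_{r_c}$. It is \emph{isotropic} if $\eps$ and $\mu$ are scalar. Its values in $B_{r_2}$ are not used in the device and may be chosen as convenient. For a diffeomorphism $\cT$, put
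\[
\cT_*\eps=\Big(\frac{\nabla\cT\,\eps\,\nabla\cT^T}{\det\nabla\cT}\Big)\circ\cT^{-1},\qquad \cT_*m=\operatorname{diag}(\cT_*\eps,\cT_*\mu).
\]
With $F(x)=r_2^2x/|x|^2$ and $0<\delta<1/2$, the medium of \cite{Ng19} is
\begin{equation}
m_\delta=\begin{cases}m&\text{in }\mR^3\setminus B_{r_2},\\ F^{-1}_*m+i\delta I&\text{in }B_{r_2}\setminus B_{r_1},\\ (r_3^2/r_2^2)I&\text{in }B_{r_1}.\end{cases}
\end{equation}
For $U=(E,H)$, write $\cD U=(i\nabla\times H,-i\nabla\times E)$. With $J=(ij,0)$, the Maxwell equations $\nabla\times E=ik\mu H$, $\nabla\times H=-ik\eps E+j$ become $(\cD-km)U=J$.

Let $j\in L^2$ be supported in $B_R\setminus B_{r_3}$. Denote by $U_\delta$, $\Ui$ and $\Uo$ outgoing (Silver--M\"uller) solutions with source $J$ in the media $m_\delta$, $I$ and $m$, respectively. They exist and are unique outside $B_{r_c}$ by Lemma~\ref{l:F}. The cloaking error is
\[
\cE_\delta(j)=\|U_\delta-\Ui\|_{H(\curl,B_R\setminus B_{r_3})}.
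\]
We call $m$ \emph{piecewise Lipschitz} in an open set $\cO$ if $m\in W^{1,\infty}(\cO\setminus S)$ for some smooth embedded surface $S$ without boundary that is closed in $\cO$. The surface may be empty or disconnected.

\begin{theorem}\label{t1}
Assume that $m$ is piecewise Lipschitz in a connected open set $\cO$ meeting both $B_{r_2}$ and $\mR^3\setminus\bar B_{r_c}$. There is $\ell>1$, depending only on $r_2,r_c,\cO,S$ and the ellipticity and Lipschitz bounds of $m$ in $\cO\setminus S$, such that if $0<\gamma<1$ and $r_3>\ell^{1/(1-\gamma)}r_2$, then
\begin{equation}\label{rate}
\cE_\delta(j)\le C\delta^\gamma\|j\|_{L^2},
\end{equation}
with $C$ independent of $\delta$ and $j$.
\end{theorem}

This contains the main theorem of \cite{Ng19}. The set $\cO$ can be a thin tube, and no regularity is required outside it. For example, every object with $m=I$ in $\{x_3<0\}$ is cloaked, with $\ell$ depending only on $r_c/r_2$. For isotropic objects the constant is explicit.

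\begin{theorem}\label{t2}
Let $m$ be isotropic and piecewise Lipschitz in $\mR^3$. Then one can take $\ell=(r_c/r_2)^2$; that is, \eqref{rate} holds whenever
\[
0<\gamma<\gamma_*:=1-\frac{2\ln(r_c/r_2)}{\ln(r_3/r_2)}.
\]
If $m$ is isotropic and Lipschitz in $\mR^3$ and $\gamma_*\ge0$, then
\begin{equation}\label{end}
\cE_\delta(j)\le C\,\delta^{\gamma_*}|\ln\delta|^{-1}\|j\|_{L^2}.
\end{equation}
\end{theorem}

Note that $\gamma_*\ge0$ means $r_c\le\sqrt{r_2r_3}$. The next result shows that neither this radius nor the exponent $\gamma_*$ can be improved.

\begin{theorem}\label{t3}
Let $0\le\gamma<1$ and $r_2<a<r_c$ satisfy $r_3<(a/r_2)^{2/(1-\gamma)}r_2$. There is $\eta>0$, depending only on $r_2,a,r_c,r_3,\gamma$, with the following property. If $|x_0|=a$, $m=I$ outside $B_\eta(x_0)$, and $\Uo\not\equiv\Ui$ outside $B_{r_3}$, then for some $c>0$,
\[
\cE_\delta(j)\ge c\,\delta^\gamma\quad\text{for all }0<\delta<1/2 .
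\]
Smooth isotropic objects with these properties exist for every $j$ such that $\Ui\not\equiv0$ in $B_{r_3}$.
\end{theorem}

In particular, taking $\gamma=0$, a small visible object lying beyond the radius $\sqrt{r_2r_3}$ stays visible. Combining \eqref{end} with Theorem~\ref{t3} for $a$ close to $r_c$, and with a slightly smaller exponent when $\gamma>0$, gives the following.

\begin{corollary}
Let $r_c=2r_2$. One has $\cE_\delta(j)\to0$ for all smooth isotropic objects and all $j$ if and only if $r_3\ge4r_2$. For $0<\gamma<1$, \eqref{rate} holds for all these objects if and only if $r_3\ge4^{1/(1-\gamma)}r_2$. There is no $r_3$ for which it holds for all of them with $\gamma=1$.
\end{corollary}

The upper bounds start from the reflections and the removal of the localized singularity in \cite{Ng16,Ng19}. Together with the use of the dissipated power, as in \cite{NgS}, these turn a three-sphere inequality with exponent $\rho$ into the rate $\delta^{2\rho-1}$. Hadamard's exponent plays this role for superlenses in \cite{NgS}. The main work here is to prove such inequalities for the Maxwell equations across interfaces, with exponents arbitrarily close to Hadamard's in isotropic media. For the lower bound we test the equations against an explicit field that is small on the complementary image of the object.

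The paper is organized as follows. Section~\ref{s2} contains the auxiliary results. Theorems~\ref{t1} and \ref{t2} are proved in Section~\ref{s3}, and Theorem~\ref{t3} in Section~\ref{s4}. In Section~\ref{s5} we show that isotropy cannot be dropped from Theorem~\ref{t2}, and that Lipschitz cannot be replaced by H\"older in Theorem~\ref{t1}.

\section{Preliminaries}\label{s2}

We write $\|\cdot\|_D$ for the norm of $L^2(D)$ and $\|\cdot\|$ for that of $L^2(\mR^3)$. A \emph{solution for $m$} is an $H_{\rm loc}(\curl)$ solution of $(\cD-km)U=0$.

We recall some standard facts; see \cite{CK} and \cite[Section 2]{Ng19}. The map $U\mapsto\cT*U=(\nabla\cT^{-T}U)\circ\cT^{-1}$, applied to $E$ and $H$, takes solutions for $m$ to solutions for $\cT_*m$. It preserves tangential traces on a surface fixed pointwise by $\cT$. Put
\[
(U,U')=E\cdot E'-H\cdot H',\qquad [U,U']_r=i\int_{\partial B_r}(H\times E'+E\times H')\cdot\nu .
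\]
The bracket is continuous for the $H(\curl)$ norms on either side of the sphere. Green's formula is
\begin{equation}\label{green}
\int_{B_b\setminus B_a}\big((\cD-km)U,U'\big)-\big(U,(\cD-km)U'\big)=[U,U']_b-[U,U']_a .
\end{equation}
The bracket of two outgoing fields vanishes on large spheres. Hence outgoing solutions $U,U'$ with sources $f,f'$ in the same medium satisfy the reciprocity relation $\int(f,U')=\int(U,f')$.

In vacuum, the outgoing solution with source $f$ is
\[
\cR f=\mathcal L(G*f),\qquad \mathcal L=\cD+k+k^{-1}\nabla\dive,\qquad G(x)=\frac{e^{ik|x|}}{4\pi|x|},
\]
since $(\cD-k)\mathcal L=-\Delta-k^2$. The flux $\operatorname{Re}\int_{\partial B_r}(E\times\bar H)\cdot\nu$ of a field that is outgoing and source-free outside $B_r$ is nonnegative. By Rellich's lemma it is zero only if the field vanishes there. A solution for $m_\delta$ in $B_r$, $r\ge r_2$, has flux $-k\delta\|U\|^2_{B_{r_2}\setminus B_{r_1}}$, and a solution for an object has flux zero.

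Our objects need not have the unique continuation property, so we use the following form of well-posedness.

\begin{lemma}\label{l:F}
Let $\mathfrak m$ be $m$ or $m_\delta$, and let $N(\mathfrak m)$ be the space of outgoing solutions for $\mathfrak m$ in $\mR^3$. Its elements vanish outside $B_{r_c}$. If $f\in L^2$ is supported in $B_R$ and $\int(f,\Phi)=0$ for all $\Phi\in N(\mathfrak m)$, then $(\cD-k\mathfrak m)U=f$ has an outgoing solution. Any outgoing solution that is $L^2$-orthogonal to $N(\mathfrak m)$ satisfies $\|U\|_{H(\curl,B_R)}\le C(\mathfrak m)\|f\|$.
\end{lemma}

\begin{proof}
The first claim follows from the sign of the flux. The problem is equivalent to $TU=\cR f$ in $L^2(B_R)$, where $T=I-k\cR(\mathfrak m-I)$. Let $\Pi$ be the orthogonal projection of $L^2(\mR^3)$ onto gradients. Since $\cR+k^{-1}\Pi$ is compact on $L^2(B_R)$, $T$ is a compact perturbation of $I+\Pi(\mathfrak m-I)$.

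For some $\theta\in[0,\pi/2)$ we have $\operatorname{Re}(e^{-i\theta}\mathfrak m)\ge c>0$. By the Lax--Milgram lemma on the range of $\Pi$, $I+\Pi(\mathfrak m-I)$ is invertible on $L^2(\mR^3)$. It is then invertible on $L^2(B_R)$, because $\mathfrak m-I$ is supported there. So $T$ is Fredholm, which gives the estimate. If $\phi$ is in the kernel of the transpose $I-k(\mathfrak m-I)\cR$, then $\Phi=\cR\phi\in N(\mathfrak m)$ and $\int(\cR f,\phi)=\int(f,\Phi)=0$. This gives existence.
\end{proof}

We turn to Carleman estimates. Call a weight $\phi$ \emph{admissible} for $\eps$ at $x_0$ if
\begin{equation}\label{carl}
\tau^{1/2}\|e^{\tau\phi}E\|\le C\big\|e^{\tau\phi}\big(|\nabla\times E|+|\dive(\eps E)|\big)\big\|\qquad(\tau\ge\tau_0)
\end{equation}
for all $E$ supported in a fixed neighborhood of $x_0$ with $E,\nabla\times E,\dive(\eps E)\in L^2$. A term $|E|$ on the right can always be absorbed. Therefore local estimates with the same $\phi$ can be patched by a partition of unity.

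If $\eps$ is piecewise Lipschitz, such fields are $H^1$ on each side of $S$. To see this, write $E=A+\nabla u$ with $A\in H^1$ and apply $H^2$ regularity for the scalar transmission problem. We also use Friedrichs' lemma: if $Q$ is a mollifier at scale $h$ and $a$ is Lipschitz, then $\|[Q,a]w\|\le Ch\|w\|$ and $\|\nabla[Q,a]w\|\le C\|w\|$.

Let $\eps$ be Lipschitz and $\phi$ smooth. The classical estimate
\begin{equation}\label{scalar}
\tau^{3/2}\|e^{\tau\phi}u\|\le C\|e^{\tau\phi}\dive(\eps\nabla u)\|\qquad(\tau\ge\tau_0)
\end{equation}
holds for test functions supported near $x_0$ in each of the following cases; see \cite[Theorem 8.3.1]{Hor} and \cite[Theorem 3.1 and Proposition 4.1]{BV}.
\begin{enumerate}
\item[(a)] $\phi=e^{\lambda\psi}$ with $\nabla\psi\ne0$ and $\lambda\ge\lambda_0$. Here $\lambda_0$ depends only on the ellipticity and Lipschitz bounds of $\eps$, on $\|\psi\|_{C^2}$ and on $\inf|\nabla\psi|$, and the estimate holds wherever these bounds do.
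\item[(b)] $\eps=I$, $\nabla\phi(x_0)\ne0$, and $\nabla^2\phi(x_0)$ has positive trace on every plane containing $\nabla\phi(x_0)$.
\end{enumerate}
The next lemma is a version of estimates in \cite{EY,NW}.

\begin{lemma}\label{l:int}
In cases (a) and (b), $\phi$ is admissible for $\eps$.
\end{lemma}

\begin{proof}
From $\nabla E_l=\partial_lE+e_l\times(\nabla\times E)$ we get
\[
\dive(\eps\nabla E_l)=\dive F_l,\qquad F_l=\eps\big(e_l\times(\nabla\times E)\big)+\dive(\eps E)\,e_l-(\partial_l\eps)E .
\]
Put $v=e^{\tau\phi}E_l$, $g=e^{\tau\phi}F_l$ and $\nabla_\tau=\nabla-\tau\nabla\phi$. Then $\nabla_\tau\cdot\eps\nabla_\tau v=\nabla_\tau\cdot g$. Multiplying by $\bar v$ gives $\|\nabla v\|\le C(\tau\|v\|+\|g\|)$.

Let $Q$ be a compactly supported mollifier at scale $1/(L\tau)$. Since $\|v-Qv\|\le C(L\tau)^{-1}\|\nabla v\|$, we can fix $L$ so that $\|v\|\le2\|Qv\|+C\tau^{-1}\|g\|$. By \eqref{scalar} and Friedrichs' lemma,
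\[
\tau^{3/2}\|Qv\|\le C\|\nabla_\tau\cdot\eps\nabla_\tau Qv\|\le C\big(\tau\|g\|+\|\nabla v\|+\tau\|v\|\big)\le C\tau(\|g\|+\|v\|).
\]
Hence $\tau^{1/2}\|v\|\le C\|g\|$ for large $\tau$. Summing over $l$ gives \eqref{carl}.
\end{proof}

For scalar equations, Carleman estimates at an interface, using weights with a kink and a splitting in tangential frequency, were proved in \cite{LRR,LRL,DFLVW}. We need two estimates of this kind for the div--curl system. The first allows arbitrary anisotropy and uses a large kink. We write $x=(x',x_3)$.

\begin{lemma}\label{l:an}
Let $\eps$ be Lipschitz on each side of $\{x_3=0\}$ near $0$. Set $\psi=-x_3-|x'|^2$ for $x_3\ge0$ and $\psi=-\beta x_3-|x'|^2$ for $x_3\le0$. For $\lambda$ large, and then $\beta$ large, $\phi=e^{\lambda\psi}$ is admissible at $0$. The numbers $\lambda,\beta$ and the neighborhood depend only on the ellipticity and Lipschitz bounds.
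\end{lemma}

\begin{proof}
Apply (a) to $\psi$ on the upper side and to $\psi/\beta$ on the lower side. This fixes $\lambda$ such that, for all $\beta\ge1$, \eqref{carl} holds for fields supported near $0$ on one side of the interface.

Let $\phi_+=e^{-\lambda(x_3+|x'|^2)}$, and work in a neighborhood where $\phi_+\ge1/2$. Extend $\eps$ and $b=\nabla\phi_+$ to bounded functions on $\mR^3$ that are Lipschitz in $x'$, keeping $\eps$ elliptic. Put
\[
v=e^{\tau\phi_+}E,\quad f=\nabla\times v-\tau b\times v,\quad g=\dive(\eps v)-\tau b\cdot\eps v,\quad \varrho=|f|+|g|+|v|,
\]
and $\Sigma=\{|x_3|<1/\tau\}$. We claim that, for some $\beta_0$ independent of $\beta$,
\begin{equation}\label{layer}
\tau\|v\|_\Sigma\le C\big\|e^{\beta_0\tau\max(-x_3,0)}\varrho\big\| .
\end{equation}
Let $Q=q(D_{x'}/(L\tau))$, where $q\in C_c^\infty(\mR^2)$ equals $1$ for $|\xi'|\le1$ and $0$ for $|\xi'|\ge2$.

\emph{High frequencies.} Let $w=(1-Q)v$. We have
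\[
\nabla\times w=(1-Q)(f+\tau b\times v),\qquad \dive(\eps w)=(1-Q)(g+\tau b\cdot\eps v)+\dive([Q,\eps]v).
\]
On the range of $1-Q$, $\|\cdot\|_{\dot H^{-1}}\le(L\tau)^{-1}\|\cdot\|$. Commuting $Q$ with $b$ and $\eps b$, we obtain
\[
\|\nabla\times w\|_{\dot H^{-1}}+\|\dive(\eps w)\|_{\dot H^{-1}}\le CL^{-1}\|w\|+C\tau^{-1}\|\varrho\|,
\]
with $C$ independent of $L\ge1$. The left side is $\|(1-\Pi)w\|+\|\Pi\eps w\|$. It is at least $c\|w\|$, because $\langle\eps w,w\rangle=\langle\Pi\eps w,w\rangle+\langle\eps w,(1-\Pi)w\rangle$. Fixing $L$ large gives $\|w\|\le C\tau^{-1}\|\varrho\|$.

\emph{Low frequencies.} Let $Y=(v_1,v_2,(\eps v)_3)$. Then $v=aY$, where $a$ and $a^{-1}$ are bounded and Lipschitz in $x'$. The equations for $f_1,f_2$ and $g$ give, as distributions in $\mR^3$,
\[
\partial_3Y=\partial_1(a_1Y)+\partial_2(a_2Y)+\tau a_0Y+h,\qquad |h|\le C\varrho,
\]
where the $a_l$ are bounded and Lipschitz in $x'$. Apply $Q$ and commute it with the $a_l$. For $y(s)=\|QY(\cdot,s)\|_{\mR^2}$ this yields
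\[
y'(s)\le C_0\tau y(s)+C\|\varrho(\cdot,s)\|_{\mR^2}.
\]
Also $y$ vanishes for very negative $s$. Take $\beta_0=C_0+1$. By the Gronwall and Cauchy--Schwarz inequalities,
\[
y(s)\le C\tau^{-1/2}\big\|e^{\beta_0\tau\max(-x_3,0)}\varrho\big\|\quad\text{for }|s|<1/\tau .
\]
Since $v=w+aQY+[Q,a]Y$, \eqref{layer} follows.

For $x_3<0$ we have $\phi-\phi_+\ge\frac\lambda2(\beta-1)|x_3|$. Choose $\beta$ with $\frac\lambda2(\beta-1)\ge\beta_0$. As $e^{\tau\phi}$ and $e^{\tau\phi_+}$ are comparable in $\Sigma$, \eqref{layer} gives
\[
\tau\|e^{\tau\phi}E\|_\Sigma\le CK,\qquad K=\big\|e^{\tau\phi}(|\nabla\times E|+|\dive(\eps E)|+|E|)\big\| .
\]
Finally apply the one-sided estimates to $\chi(\pm\tau x_3)E$, where $\chi(s)=0$ for $s\le1/2$ and $\chi(s)=1$ for $s\ge1$. The terms containing $\chi'$ are bounded by $C\tau\|e^{\tau\phi}E\|_\Sigma$. Thus $\tau^{1/2}\|e^{\tau\phi}E\|\le CK$.
\end{proof}

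For scalar coefficients the kink can be arbitrarily small. The proof uses the method of images.

\begin{lemma}\label{l:iso}
Let $x_0\in S$, let $d$ be the signed distance to $S$ near $x_0$, and let $\eps$ be scalar and Lipschitz on each side of $S$. If $\kappa>0$ and both $\phi_\pm=\phi_0\pm\kappa d$ satisfy (b) at $x_0$, then $\phi=\phi_0+\kappa|d|$ is admissible for $\eps$ at $x_0$.
\end{lemma}

\begin{proof}
Let $n=\nabla d$, oriented so that $\partial_n\phi_0(x_0)\le0$. Write $\cN E=|\nabla\times E|+|\dive E|$, computed off $S$, and $K=\|e^{\tau\phi}(\cN E+|E|)\|$. Since $\eps$ is scalar, it suffices to prove $\tau^{1/2}\|e^{\tau\phi}E\|\le CK$.

Let $\eps_\pm$ be Lipschitz extensions of $\eps|_{\pm d>0}$, and set
\[
x^*=x-2dn,\qquad E^*(x)=(I-2nn^T)E(x^*),\qquad \alpha=\frac{2\eps_+}{\eps_++\eps_-}.
\]
Define $\widetilde E=E$ for $d<0$ and $\widetilde E=\alpha E+(1-\alpha)E^*$ for $d>0$. Its tangential component is continuous across $S$. So is its normal component, because $\eps_+E^+\cdot n=\eps_-E^-\cdot n$ and $\alpha\eps_-/\eps_+-(1-\alpha)=1$. Thus $\widetilde E\in H^1$. Since $\nabla x^*=I-2nn^T+O(d)$, we have for $d>0$
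\begin{equation}\label{img}
\cN\widetilde E(x)\le C(\cN E+|E|)(x)+C\big(\cN E+|E|+|d|\,|\nabla E|\big)(x^*).
\end{equation}

Let $\omega$ be $\phi_+$ or $\phi_-$, so that $\omega\le\phi$. Suppose that near $x_0$, for some $c>0$,
\begin{equation}\label{gap}
\omega(x)\le\phi(x^*)-c\,d(x)\quad\text{for }d(x)>0 .
\end{equation}
Define $\zeta=|d|e^{-c\tau|d|}e^{\tau\phi}$ for $d<0$ and $\zeta=0$ for $d\ge0$. This function is Lipschitz, with $|\zeta|+|\nabla\zeta|\le Ce^{\tau\phi}$ uniformly in $\tau$. Hence
\[
\|\zeta\nabla E\|\le\|\nabla(\zeta E)\|+CK\le\|\cN(\zeta E)\|+CK\le CK .
\]
By Lemma~\ref{l:int}, \eqref{img} and \eqref{gap}, it follows that
\begin{equation}\label{tilde}
\tau^{1/2}\|e^{\tau\omega}\widetilde E\|\le CK .
\end{equation}

The weight $\omega=\phi_-$ satisfies \eqref{gap}, because $\phi_-(x)-\phi(x^*)=\phi_0(x)-\phi_0(x^*)-2\kappa d(x)$. This gives the desired estimate on $\{d<0\}$. If $\partial_n\phi_0(x_0)=0$, reversing the orientation gives it on $\{d>0\}$ too.

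If $\partial_n\phi_0(x_0)<0$, then $\omega=\phi_+$ also satisfies \eqref{gap}, because $\phi_+(x)-\phi(x^*)=\phi_0(x)-\phi_0(x^*)$. On $\{d>0\}$ we have $E=\alpha^{-1}(\widetilde E-(1-\alpha)E^*)$ and $\phi(x)\le\phi(x^*)$. So the estimate there follows from \eqref{tilde} and the estimate on $\{d<0\}$.
\end{proof}

We next derive interpolation inequalities. A solution $W=(E,H)$ for $m$ satisfies $\dive(\eps E)=\dive(\mu H)=0$. If \eqref{carl} holds for both $\eps$ and $\mu$ near the support of a cutoff $\chi$, then
\begin{equation}\label{cut}
\|e^{\tau\phi}\chi W\|\le C\big\|e^{\tau\phi}|\nabla\chi|W\big\|\qquad(\tau\ge\tau_0).
\end{equation}
Here $k$ affects only $C$ and $\tau_0$. We also use the usual optimization in $\tau$. If $p,q>0$, $y\le n'$, and $y\le C(e^{p\tau}n+e^{-q\tau}n')$ for all $\tau\ge\tau_0$, then $y\le C'n^{q/(p+q)}(n')^{p/(p+q)}$.

\begin{lemma}\label{l:prop}
Let $m$ be piecewise Lipschitz in a connected open set $\cO$. Let $\omega\subset\cO$ be open and nonempty, and let $K\subset\cO$ be compact. There is $\alpha\in(0,1)$, depending only on these sets, on $S$, and on the bounds of $m$ in $\cO\setminus S$, such that every solution $W\in L^2(\cO)$ for $m$ satisfies
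\[
\|W\|_K\le C\|W\|_\omega^\alpha\|W\|_\cO^{1-\alpha}.
\]
In particular, $W=0$ in $\omega$ implies $W=0$ in $\cO$.
\end{lemma}

\begin{proof}
We use a standard propagation argument. Let $\cG$ be the open set of points having a neighborhood on which such an inequality holds, with an exponent depending only on the point and the listed data. It contains $\omega$, and the inequality holds on its compact subsets.

Suppose that $\phi$ is admissible at $x_0$ and that $\{\phi\ge\phi(x_0)\}\setminus\{x_0\}\subset\cG$ near $x_0$. Take $\chi=1$ near $x_0$, with small support. Then $\supp\nabla\chi$ is covered by a compact set $K_1\subset\cG$ and a set $\{\phi\le\phi(x_0)-2c\}$ with $c>0$. By \eqref{cut}, the norm of $W$ on a neighborhood of $x_0$ is at most $C(e^{p\tau}\|W\|_{K_1}+e^{-c\tau}\|W\|_\cO)$. Hence $x_0\in\cG$.

If a component of $\cO\setminus S$ meets $\cG$, it is contained in $\cG$. Otherwise there would be an open ball in $\cG$, with closure in that component, having a boundary point $x_0\notin\cG$. Lemma~\ref{l:int} with $\psi=-|x-y|^2$, where $y$ is the midpoint of $x_0$ and the center, would then give $x_0\in\cG$.

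If $x_0\in S\cap\bar\cG$, then one side of $S$ near $x_0$ lies in $\cG$. Flatten $S$ so that this side is $\{x_3<0\}$. Lemma~\ref{l:an} gives $x_0\in\cG$. Thus $\cG$ is closed in $\cO$, and $\cG=\cO$.
\end{proof}

\begin{lemma}\label{l:had}
Let $m$ be isotropic and piecewise Lipschitz in $\mR^3$. Let $0<R_1<R_2<R_3<R_4$ and $0<\theta<\ln(R_4/R_3)/\ln(R_4/R_1)$. Every solution for $m$ in $B_{R_4}\setminus\bar B_{R_1}$ satisfies
\[
\|W\|_{B_{R_3}\setminus B_{R_2}}\le C\|W\|^\theta_{B_{R_2}\setminus B_{R_1}}\|W\|^{1-\theta}_{B_{R_4}\setminus B_{R_1}} .
\]
\end{lemma}

\begin{proof}
Let $t=\ln|x|$ and $\phi_0=-t+\kappa_0t^2$. The trace of $\nabla^2\phi_0$ on a plane containing the radial direction is $2\kappa_0/|x|^2$. So for small $\kappa_0>0$, (b) holds on the closed annulus.

Let $\tilde d$ be smooth off $S$ and equal to the distance to $S$ near $S\cap\bar B_{R_4}$. Condition (b) is open in $C^2$. By Lemmas~\ref{l:int} and \ref{l:iso}, for $0<\kappa\ll\kappa_0$ the weight $\phi=\phi_0+\kappa\tilde d$ is admissible for $\eps$ and $\mu$ at every point of the closed annulus. We can arrange that $|\phi+t|\le\kappa'$ for any given $\kappa'>0$.

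Use \eqref{cut} with $\chi$ supported in the open annulus and $\chi=1$ on $B_{R_4'}\setminus B_{R_2}$, where $R_3<R_4'<R_4$. This gives
\[
R_3^{-\tau}\|W\|_{B_{R_3}\setminus B_{R_2}}\le Ce^{2\kappa'\tau}\Big(R_1^{-\tau}\|W\|_{B_{R_2}\setminus B_{R_1}}+(R_4')^{-\tau}\|W\|_{B_{R_4}\setminus B_{R_1}}\Big).
\]
The resulting exponent is $(\ln(R_4'/R_3)-2\kappa')/\ln(R_4'/R_1)$. It exceeds $\theta$ when $\kappa'$ is small and $R_4'$ is close to $R_4$.
\end{proof}

Without interfaces, the logarithmic convexity method of Agmon and Nirenberg \cite{AN} gives Hadamard's exponent itself.

\begin{lemma}\label{l:end}
Let $m$ be isotropic and Lipschitz in $\mR^3$, and set $\rho(r)=\ln(r_3/r)/\ln(r_3/r_2)$. Every solution for $m$ in $B_{r_3}$ satisfies, uniformly for $r_2\le r\le r_c$,
\[
\|W\|_{B_r\setminus B_{r/2}}\le C\|W\|_{B_{r_2}}^{\rho(r)}\|W\|_{B_{r_3}}^{1-\rho(r)} .
\]
\end{lemma}

\begin{proof}
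Here $W\in H^1_{\rm loc}$ and $\cN E+\cN H\le C|W|$. The Pauli matrices $\sigma$ satisfy
\[
(\sigma\cdot\nabla)(\sigma\cdot E)=\dive E+i\sigma\cdot(\nabla\times E),\qquad (\sigma\cdot x)(\sigma\cdot\nabla)=r\partial_r-A,
\]
where $A=-i\sigma\cdot(x\times\nabla)$ is self-adjoint on $L^2(\partial B_1)$. Thus $\Psi(t)=(\sigma\cdot E,\sigma\cdot H)(e^t\,\cdot)$ satisfies $|\Psi'-A\Psi|\le K|\Psi|$ for $\ln(r_2/2)<t<\ln r_3$, where $|\cdot|$ is now the norm of $L^2(\partial B_1)$.

On an interval where $\Psi\ne0$, set $n=\langle A\Psi,\Psi\rangle/|\Psi|^2$. Then
\[
\big|(\ln|\Psi|)'-n\big|\le K,\qquad n'=\frac{2|(A-n)\Psi|^2+2\operatorname{Re}\langle\Psi'-A\Psi,(A-n)\Psi\rangle}{|\Psi|^2}\ge-\frac{K^2}2 .
\]
So $\ln|\Psi|$ differs from a convex function by at most a constant independent of $W$. In particular, $\Psi$ vanishes either nowhere or identically. With $h(r)=|\Psi(\ln r)|$ we obtain
\[
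h(sr)\le Ch(sr_2)^{\rho(r)}h(sr_3)^{1-\rho(r)}\quad\text{for }1/2<s<1 .
\]
Square, integrate in $s$, and apply H\"older's inequality.
\end{proof}

We finally give the approximation result used for the lower bound. It reduces to one complex variable through a classical integral representation of Whittaker type; see \cite{Hen}.

\begin{lemma}\label{l:runge}
Let $r_2<a<r_3$, $x_0=(0,0,a)$ and $0<\vartheta<\ln(a/r_2)/\ln(r_3/r_2)$. The following holds for all $\eta>0$ below a threshold depending only on these numbers. For every $g\in L^2$ supported in $B_R\cap\{y_3\ge a-\eta\}$ and every $0<\delta<1/2$, there is a vacuum solution $Z_*$ in $\mR^3$ with
\[
\|Z_*-\cR g\|_{B_{r_2}}+\|Z_*\|_{B_\eta(x_0)}+\delta\|Z_*\|_{B_{r_3}}\le C\delta^\vartheta\|g\| .
\]
\end{lemma}

\begin{proof}
Choose $r_2<r'<s<a$ and $r''>r_3$ with $r'/s<(r'/r'')^\vartheta$. Set $L=(1+r''/a)/(1-s/a)$, and fix $\kappa>0$ with $L^\kappa r'/s\le(r'/r'')^\vartheta$. Take $\eta<a-s$ such that $a+2\eta\le r''$ and $(2\eta/a)^\kappa\le r'/r''$. Let $n$ be the least integer with $(r'/r'')^n\le\delta$, and let $q=\lceil\kappa n\rceil$.

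For $\varphi$ holomorphic near $\{|\zeta|\le s\}$, define
\[
\mathcal P\varphi=(1-\zeta/a)^q\,T_n\big[(1-\zeta/a)^{-q}\varphi\big],
\]
where $T_n$ is the Taylor polynomial of degree $n-1$ at $0$. If $|\varphi|\le1$ on that disk, Cauchy's estimates give
\begin{equation}\label{poly}
\begin{aligned}
|\varphi-\mathcal P\varphi|&\le CL^q(r'/s)^n\le C\delta^\vartheta&&\text{for }|\zeta|\le r',\\
|\mathcal P\varphi|&\le CL^q(r''/s)^n\le C\delta^{\vartheta-1}&&\text{for }|\zeta|\le r'',\\
|\mathcal P\varphi|&\le C(2\eta/a)^qL^q(r''/s)^n\le C\delta^\vartheta&&\text{for }|\zeta-a|\le2\eta .
\end{aligned}
\end{equation}

Put $\zeta_t(x)=x_3+i(x_1\cos t+x_2\sin t)$ and $\xi_t(x)=-x_1\sin t+x_2\cos t$. For any holomorphic $\varphi$, the function $\varphi(\zeta_t(x))e^{\pm ik\xi_t(x)}$ solves the Helmholtz equation. With $h(\zeta)=e^{ik\zeta}/(4\pi\zeta)$, we have
\begin{equation}\label{whit}
G(z)=\frac1{2\pi}\int_0^{2\pi}h(\zeta_t(z))\,e^{ik\xi_t(z)}\,dt\qquad(z_3>0).
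\end{equation}
Indeed, both sides are analytic axisymmetric solutions that agree on the axis. Such a solution $\sum_lu_l(z_3)|z'|^{2l}$ is determined by $u_0$, since $4(l+1)^2u_{l+1}=-u_l''-k^2u_l$.

For $y\in\supp g$, the functions $\varphi_{y,t}(\zeta)=h(\zeta_t(y)-\zeta)$ are holomorphic near $\{|\zeta|\le s\}$ and uniformly bounded on it. Define
\[
u(x)=\frac1{2\pi}\int_{\mR^3}\int_0^{2\pi}(\mathcal P\varphi_{y,t})(\zeta_t(x))\,e^{ik\xi_t(y-x)}\,dt\;g(y)\,dy .
\]
This is an entire solution of the Helmholtz equation. Note that $|\zeta_t(x)|\le|x|$ and $|\zeta_t(x)-a|\le|x-x_0|$. By \eqref{poly} and \eqref{whit} with $z=y-x$,
\[
\sup_{B_{r'}}|u-G*g|+\sup_{B_{2\eta}(x_0)}|u|+\delta\sup_{B_{r''}}|u|\le C\delta^\vartheta\|g\| .
\]
Take $Z_*=\mathcal Lu$ and use interior estimates for the Helmholtz equation.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

Set $\Omega=B_{r_3}\setminus\bar B_{r_2}$ and $\cE=\cE_\delta(j)$. In this section $C$ is independent of $\delta$ and $j$. The proof has four steps.

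\medskip\noindent\underline{Step 1: reflections and the dissipated power.} This step applies to every object. Let $V=F*U_\delta$ in $\Omega$, and let $Z(x)=(r_2^2/r_3^2)\,U_\delta(r_2^2x/r_3^2)$ in $B_{r_3}$. Thus $Z$ is the reflection of $F*U_\delta$ through $\partial B_{r_3}$. We have $F_*I=-pI$ with $p=r_2^2/|x|^2$, and therefore
\begin{equation}\label{fold}
\begin{aligned}
(\cD-km)U_\delta&=J&&\text{in }\mR^3\setminus\bar B_{r_2},\\
(\cD-km)V&=-ik\delta pV&&\text{in }\Omega,\\
(\cD-k)Z&=0&&\text{in }B_{r_3}.
\end{aligned}
\end{equation}
The tangential traces of $V$ equal those of $U_\delta$ on $\partial B_{r_2}$ and those of $Z$ on $\partial B_{r_3}$.

Consider the flux through $\partial B_{r_3}$ of $U_\delta=\Ui+(U_\delta-\Ui)$. The flux of $\Ui$ is zero, and that of $U_\delta-\Ui$ is nonnegative. The cross terms are at most $C\|j\|\cE$ in modulus. The total flux is $-k\delta\|U_\delta\|^2_{B_{r_2}\setminus B_{r_1}}$. Hence
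\begin{equation}\label{energy}
\delta\|V\|_\Omega^2\le C\|j\|\,\cE .
\end{equation}

\medskip\noindent\underline{Step 2: removing the localized singularity.} Put $M=\|V\|_\Omega+\|j\|$. Let $W=U_\delta-V$ in $\Omega$ and $W=0$ in $B_{r_2}$. Then $W\in H(\curl,B_{r_3})$ and
\[
(\cD-km)W=f:=ik\delta pV\mathbf 1_\Omega .
\]
The field equal to $Z+W$ in $B_{r_3}$ and to $U_\delta$ outside has no tangential jump. It solves the vacuum equations with source $J+k(m-I)W+f$. Consequently
\begin{equation}\label{rep}
U_\delta-\Ui=\cR\big(k(m-I)W+f\big)\quad\text{outside }B_{r_3}.
\end{equation}

The elements of $N(m)$ are supported in $\bar B_{r_c}$, so $\int(f,\Phi)=0$ for $\Phi\in N(m)$ by \eqref{green}. By Lemma~\ref{l:F}, there is an outgoing $P\perp N(m)$ with $(\cD-km)P=f$ and $\|P\|_{H(\curl,B_R)}\le C\delta M$. Write
\[
W=\hW+P+\Phi,\qquad \Phi\in N(m),\quad \hW\perp N(m).
\]
Then $\hW$ is a solution for $m$ in $B_{r_3}$. Since $\cR(k(m-I)P+f)=P$ and $\cR(k(m-I)\Phi)=\Phi$, \eqref{rep} becomes
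\[
U_\delta-\Ui=P+k\cR\big((m-I)\hW\big)\quad\text{outside }B_{r_3}.
\]
The kernel of $\cR$ is smooth off the diagonal, so
\begin{equation}\label{err}
\cE\le C\big(\|\hW\|_{L^1(B_{r_c})}+\delta M\big).
\end{equation}

Let $\omega=\cO\cap B_{r_2}$, with $\cO=\mR^3$ in the case of Theorem~\ref{t2}. We claim that
\begin{equation}\label{two}
\|\hW\|_\omega\le C\delta M,\qquad \|\hW\|_{B_{r_3}}\le CM .
\end{equation}
By Lemma~\ref{l:prop}, $\Phi=0$ in $\cO$. So $\hW=-P$ in $\omega$, which gives the first bound.

For the second, take $\chi\in C_c^\infty(B_{r_3})$ equal to $1$ on $B_{r_c}$. Let $U'=U_\delta-\chi V$ outside $B_{r_2}$ and $U'=0$ in $B_{r_2}$. This field is outgoing for $m$, with source $J+\chi f-[\cD,\chi]V$ of norm at most $CM$. It equals $W$ in $B_{r_c}$, so $U'-\Phi\perp N(m)$. Lemma~\ref{l:F} gives $\|U'-\Phi\|_{B_{r_3}}\le CM$. The claim follows from $\hW=U'-\Phi-P-(1-\chi)V$.

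Suppose now that, for some $s\ge c\delta$,
\begin{equation}\label{goal}
\|\hW\|_{L^1(B_{r_c})}\le CsM .
\end{equation}
Then \eqref{err} and \eqref{energy} give $\cE\le Cs\|j\|+Cs(\|j\|\cE/\delta)^{1/2}$, and hence
\begin{equation}\label{concl}
\cE\le Cs^2\delta^{-1}\|j\| .
\end{equation}
To obtain \eqref{rate}, it therefore suffices to prove \eqref{goal} with $s=\delta^{(1+\gamma)/2}$.

\medskip\noindent\underline{Step 3: proof of Theorem~\ref{t1}.} Replacing $\cO$ from the start by a suitable component of $\cO\cap B_{4r_c}$, we may assume $\cO\subset B_{4r_c}$. Suppose $r_3\ge2e^2r_c$, and put
\[
n_1=\|\hW\|_{B_{3r_c}\setminus B_{2r_c}},\qquad n_2=\|\hW\|_{B_{4r_c}} .
\]
Apply Lemma~\ref{l:prop} first in $\cO$, from $\omega$ to a ball outside $\bar B_{r_c}$, and then in $B_{4r_c}\setminus\bar B_{r_c}$. With \eqref{two}, this gives
\[
n_1\le C(\delta M)^\alpha n_2^{1-\alpha},
\]
where $\alpha$ depends only on the data listed in the theorem.

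Take $\chi\in C_c^\infty(B_{3r_c})$ equal to $1$ on $B_{2r_c}$. Lemma~\ref{l:F}, applied to $\chi\hW\perp N(m)$, gives $\|\hW\|_{B_{3r_c}}\le Cn_1$. Lemma~\ref{l:had} in vacuum, with radii $2r_c,3r_c,4r_c,r_3$, then yields
\[
n_2\le Cn_1^\theta M^{1-\theta},\qquad \theta=1-\frac1{\ln(r_3/(2r_c))}.
\]
Combining these inequalities, we find $\|\hW\|_{B_{r_c}}\le Cn_1\le C\delta^\rho M$ with
\[
\rho=\frac{\alpha}{\alpha+(1-\alpha)(1-\theta)}\ge1-\frac1{\alpha\ln(r_3/(2r_c))}.
\]
Set $\ell=2e^{2/\alpha}r_c/r_2$. If $r_3>\ell^{1/(1-\gamma)}r_2$, then $r_3\ge2e^2r_c$ and $\rho\ge(1+\gamma)/2$. This proves Theorem~\ref{t1}.

\medskip\noindent\underline{Step 4: proof of Theorem~\ref{t2}.} Let $\rho(r)$ be as in Lemma~\ref{l:end}, so that $\gamma_*=2\rho(r_c)-1$. If $\gamma<\gamma_*$, apply Lemma~\ref{l:had} with $\theta=(1+\gamma)/2<\rho(r_c)$ and $(R_2,R_3,R_4)=(r_2,r_c,r_3)$, taking $R_1$ close to $r_2$. By \eqref{two}, $\|\hW\|_{B_{r_c}}\le C\delta^\theta M$, and \eqref{rate} follows.

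Now let $m$ be Lipschitz, and set $\tau=|\ln\delta|/\ln(r_3/r_2)$. Lemma~\ref{l:end} and \eqref{two} give
\[
\|\hW\|_{B_r\setminus B_{r/2}}\le C\delta^{\rho(r)}M=C(r/r_3)^\tau M\qquad(r_2\le r\le r_c).
\]
We may assume $\tau\ge2$, since otherwise $\delta$ is bounded below and \eqref{goal} follows from \eqref{two}. Cover $B_{r_c}\setminus B_{r_2}$ by the consecutive shells with outer radii $r_ce^{-l/\tau}\ge r_2$, $l=0,1,\dots$. Each has volume at most $C/\tau$. By the Cauchy--Schwarz inequality,
\[
\|\hW\|_{L^1(B_{r_c})}\le C\delta M+C\tau^{-1/2}(r_c/r_3)^\tau M\sum_{l\ge0}e^{-l}\le C\delta^{\rho(r_c)}|\ln\delta|^{-1/2}M .
\]
Estimate \eqref{end} now follows from \eqref{concl}. \qed

\section{Proof of Theorem \ref{t3}}\label{s4}

By a rotation we may assume $x_0=(0,0,a)$. The hypothesis on $r_3$ says that $\vartheta=(1-\gamma)/2$ is allowed in Lemma~\ref{l:runge}. Take $\eta$ as in that lemma, with $\bar B_\eta(x_0)\subset B_{r_c}\setminus\bar B_{r_2}$. In this section constants may depend on $j$.

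The field $\Uo-\Ui$ is analytic and not identically zero outside $\bar B_{r_c}$. So there is a smooth $\mathbb C^6$-valued $J_*$, compactly supported in $B_R\cap\{x_3>r_3\}$, such that
\[
c_0:=\Big|\int(\Uo-\Ui,J_*)\Big|>0 .
\]
Let $U_*$ be an outgoing solution of $(\cD-km)U_*=J_*$. Then $U_*=\cR g$ with $g=J_*+k(m-I)U_*$. Let $Z_*$ be given by Lemma~\ref{l:runge} for this $g$.

Use $V$ and $Z$ from Step 1 of Section~\ref{s3}. Formula \eqref{green} outside $B_{r_2}$, together with the reciprocity relation $\int(J,U_*)=\int(\Uo,J_*)$, gives
\[
\int(U_\delta-\Uo,J_*)=[V,U_*]_{r_2}=[V,U_*-Z_*]_{r_2}+[V,Z_*]_{r_2}.
\]
Since $Z$ and $Z_*$ are vacuum solutions in $B_{r_3}$, we have $[V,Z_*]_{r_3}=[Z,Z_*]_{r_3}=0$. Formula \eqref{green} in $\Omega$ then gives
\[
[V,Z_*]_{r_2}=\int_\Omega(ik\delta pV,Z_*)-k\big(V,(m-I)Z_*\big).
\]
By their equations, $V$ in $\Omega$ and $U_*-Z_*$ in $B_{r_2}$ have $H(\curl)$ norms bounded by their $L^2$ norms. Therefore
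\[
\Big|\int(U_\delta-\Uo,J_*)\Big|\le C\|V\|_\Omega\Big(\|U_*-Z_*\|_{B_{r_2}}+\delta\|Z_*\|_{B_{r_3}}+\|Z_*\|_{B_\eta(x_0)}\Big)\le C\delta^\vartheta\|V\|_\Omega .
\]
With \eqref{energy}, we conclude that
\[
c_0\le C\cE_\delta(j)+C\delta^{-\gamma/2}\cE_\delta(j)^{1/2}.
\]
This implies $\cE_\delta(j)\ge c\delta^\gamma$.

For the last assertion, take $m=(1+t\chi)I$ with $t>0$ and $0\le\chi\in C_c^\infty(B_\eta(x_0))$, $\chi\not\equiv0$. If $\Uo-\Ui$ vanished outside $B_{r_3}$, it would be supported in $\bar B_\eta(x_0)$. Multiplying $(\cD-k)(\Uo-\Ui)=kt\chi\Uo$ by $\overline{\Ui}$ would then give $\int\chi\,\Uo\cdot\overline{\Ui}=0$. This is false for small $t$, because $\Uo\to\Ui$ in $L^2(B_R)$ as $t\to0$, and $\int\chi|\Ui|^2>0$ by analyticity. \qed

\section{Further discussion}\label{s5}

It is natural to ask whether one value of $\ell$ works for all objects, or at least whether every object is cloaked for large $r_3$. Both statements are false.

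\begin{proposition}\label{p1}
For all $r_2<r_c<r_3$, there are a smooth anisotropic object and a current $j$ with $\inf_\delta\cE_\delta(j)>0$.
\end{proposition}

\begin{proof}
Take $a\in(r_2,r_c)$ and $0<r_2'<\min(r_2,a^2/r_3)$. Let $m'$ and $j$ be a smooth object and a current given by Theorem~\ref{t3} with $\gamma=0$ and with $r_2'$ in place of $r_2$. Let $\Theta$ be a smooth radial diffeomorphism of $\mR^3$ that is the identity outside $B_{r_c}$ and maps $B_{r_2'}$ onto $B_{r_2}$. Set $m=\Theta_*m'$.

For this object, the fields $\Theta^{-1}*U_\delta$, $\Theta^{-1}*V$ and $Z$ satisfy \eqref{fold} and the trace conditions with $(r_2',m')$ in place of $(r_2,m)$, and with $p$ replaced by a bounded matrix function. Estimate \eqref{energy} persists, and nothing changes outside $B_{r_c}$. These are the only properties of $U_\delta$ used in Section~\ref{s4}.
\end{proof}

\begin{proposition}\label{p2}
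For all $k>0$ and $r_2<r_c$, there is an object, of class $C^\alpha$ for every $\alpha<1$, with the following property. For every $r_3>r_c$, there is a current $j$ with $\inf_\delta\cE_\delta(j)>0$.
\end{proposition}

\begin{proof}
We use Demchenko's example \cite{Dem}. It consists of real, symmetric, positive definite $\eps,\mu$, of class $C^\alpha$ for all $\alpha<1$, and a nonzero smooth compactly supported solution of the Maxwell system. Multiplying the coefficients by a constant, we may assume that the frequency is $k$.

Call a field \emph{real} if $E$ and $iH$ are real. In a real medium every solution is of the form $U'+iU''$ with $U',U''$ real solutions. So we may take Demchenko's solution real. There is a point $y_0$ at which both $E$ and $H$ are nonzero.

Fix $r_2<s_0<s_1<s_2<s_3<s_4<r_c$. Change variables by $y=y_0-h(|x|)x/|x|$, where $h>0$ is smooth, $h'<0$, $h(r_2)$ is large and $h(s_0)$ is small. This map preserves orientation. After extending the medium near $x=0$, we obtain a medium $m_1$ of the same H\"older regularity on $\bar B_{r_c}$ and a real smooth solution $\Phi$ for $m_1$. This solution vanishes in $B_{r_2}$, and both of its fields are nowhere zero on $\Sigma=\{s_0\le|x|\le r_c\}$.

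For real vectors $e\ne0$ and $w$, the symmetric matrix
\begin{equation}\label{fix}
|e|^{-2}(we^T+ew^T)-|e|^{-4}(e\cdot w)\,ee^T
\end{equation}
maps $e$ to $w$. Hence a real smooth field with nonvanishing $E$ and $H$, which solves the equations up to a uniformly small error, is an exact solution for a slightly modified medium. The modification is supported where the error is, and it is smooth if the error is. Applying this to a smooth approximation of $m_1$, we get a smooth medium $m_2$ on $\Sigma$ for which $\Phi$ is still a solution. Let $m'$ be a smooth object equal to $m_2$ for $s_1\le|x|\le s_4$.

Let $\mathcal X$ be the space of all solutions for $m'$ in $\mR^3\setminus\bar B_{r_2}$. Let $D$ be an open spherical shell with $\{s_2\le|x|\le s_3\}\subset D\Subset\{s_1<|x|<s_4\}$. We show by the usual duality argument that $\Phi$ lies in the closure of $\mathcal X$ in $L^2(D)$. Suppose $g\in L^2(D)$ annihilates $\mathcal X$, and let $Y$ be the outgoing solution for $m'$ with source $g$. It exists because $N(m')=0$ by Lemma~\ref{l:prop}. Testing with the fields of sources in $B_{r_2}$ gives $Y=0$ in $B_{r_2}$. Testing with the total fields of incident plane waves shows that the far field of $Y$ vanishes. By Rellich's lemma and Lemma~\ref{l:prop}, $Y$ is supported in $\bar D$. Thus $\int(g,\Phi)=0$, as required.

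By interior regularity, there is a real $\Phi'\in\mathcal X$ as close to $\Phi$ as we wish, uniformly on $\{s_2\le|x|\le s_3\}$. We may also assume that $\Phi'$ does not agree outside $B_{r_c}$ with an entire vacuum solution. Indeed, a source in $B_{r_2}$ that does not annihilate all the total fields above produces a nonzero outgoing field. Its real or its imaginary part is not the restriction of an entire vacuum solution, and a small multiple of that part can be added to $\Phi'$.

Set $W_*=(1-\chi)\Phi+\chi\Phi'$, where $\chi$ is smooth, zero in $B_{s_2}$ and one outside $B_{s_3}$. Define $m$ to be $m_1$ in $B_{s_0}$, a smooth convex interpolation from $m_1$ to $m_2$ in $B_{s_1}\setminus B_{s_0}$, and $m'$ outside $B_{s_1}$. Then correct $m$ in $B_{s_3}\setminus B_{s_2}$ by \eqref{fix}, so as to cancel the small error $[\cD,\chi](\Phi'-\Phi)$. Now $W_*$ is a solution for $m$ in $\mR^3$, and it vanishes in $B_{r_2}$.

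Let $W^s=k\cR((m-I)W_*)$. Since $W_*-W^s$ is an entire vacuum solution, $W^s\not\equiv0$ outside $B_{r_c}$. By analyticity, for any $r_3$ there is $j$ supported in $B_R\setminus B_{r_3}$ with $\int(J,W^s)\ne0$. Formula \eqref{green} and reciprocity give
\[
[U_\delta,W_*]_{r_3}=0,\qquad [\Ui,W_*]_{r_3}=-k\int\big(\Ui,(m-I)W_*\big)=-\int(J,W^s).
\]
Thus $0<|\int(J,W^s)|\le C\cE_\delta(j)$ for all $\delta$.
\end{proof}

Two cases are not settled here. We do not know whether the value $\ell=(r_c/r_2)^2$ remains valid for isotropic objects whose interfaces have edges or corners; Theorem~\ref{t1} covers them with a larger $\ell$. We also do not treat the critical case $r_c=\sqrt{r_2r_3}$ for discontinuous objects that touch $\partial B_{r_c}$.

\begin{thebibliography}{99}\small
\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967).
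\bibitem{ACKLM} H. Ammari, G. Ciraolo, H. Kang, H. Lee and G. W. Milton, Spectral theory of a Neumann--Poincar\'e-type operator and analysis of cloaking due to anomalous localized resonance, Arch. Ration. Mech. Anal. 208 (2013).
\bibitem{BV} L. Baldassari and S. Vessella, A straightforward proof of Carleman estimate for second order elliptic operator and a three sphere inequality, arXiv:1711.06647.
\bibitem{BL} O. P. Bruno and S. Lintner, Superlens-cloaking of small dielectric bodies in the quasistatic regime, J. Appl. Phys. 102 (2007).
\bibitem{CK} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 2nd ed., Springer, 1998.
\bibitem{Dem} M. N. Demchenko, Nonunique continuation for the Maxwell system, J. Math. Sci. 185 (2012), 554--566.
\bibitem{DFLVW} M. Di Cristo, E. Francini, C.-L. Lin, S. Vessella and J.-N. Wang, Carleman estimate for second order elliptic equations with Lipschitz leading coefficients and jumps at an interface, J. Math. Pures Appl. 108 (2017).
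\bibitem{EY} M. Eller and M. Yamamoto, A Carleman inequality for the stationary anisotropic Maxwell system, J. Math. Pures Appl. 86 (2006).
\bibitem{Hen} P. Henrici, Zur Funktionentheorie der Wellengleichung, Comment. Math. Helv. 27 (1953).
\bibitem{Hor} L. H\"ormander, Linear Partial Differential Operators, Springer, 1963.
\bibitem{KLSW} R. V. Kohn, J. Lu, B. Schweizer and M. I. Weinstein, A variational perspective on cloaking by anomalous localized resonance, Comm. Math. Phys. 328 (2014).
\bibitem{Lai} Y. Lai, H. Chen, Z.-Q. Zhang and C. T. Chan, Complementary media invisibility cloak that cloaks objects at a distance outside the cloaking shell, Phys. Rev. Lett. 102 (2009), 093901.
\bibitem{LRL} J. Le Rousseau and N. Lerner, Carleman estimates for anisotropic elliptic operators with jumps at an interface, Anal. PDE 6 (2013).
\bibitem{LRR} J. Le Rousseau and L. Robbiano, Carleman estimate for elliptic operators with coefficients with jumps at an interface in arbitrary dimension and application to the null controllability of linear parabolic equations, Arch. Ration. Mech. Anal. 195 (2010).
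\bibitem{MN} G. W. Milton and N.-A. P. Nicorovici, On the cloaking effects associated with anomalous localized resonance, Proc. R. Soc. A 462 (2006).
\bibitem{Ng16} H.-M. Nguyen, Cloaking using complementary media in the quasistatic regime, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016); arXiv:1310.5483.
\bibitem{Ng17} H.-M. Nguyen, Cloaking an arbitrary object via anomalous localized resonance: the cloak is independent of the object, SIAM J. Math. Anal. 49 (2017); arXiv:1607.06492.
\bibitem{Ng19} H.-M. Nguyen, Cloaking using complementary media for electromagnetic waves, ESAIM Control Optim. Calc. Var. 25 (2019), art. 29; arXiv:1701.02339.
\bibitem{NgS} H.-M. Nguyen, Negative index materials: some mathematical perspectives, arXiv:1803.04754.
\bibitem{NgP} H.-M. Nguyen, Cloaking property of a plasmonic structure in doubly complementary media and three-sphere inequalities with partial data, arXiv:1912.09098.
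\bibitem{NN} H.-M. Nguyen and L. H. Nguyen, Cloaking using complementary media for the Helmholtz equation and a three spheres inequality for second order elliptic equations, Trans. Amer. Math. Soc. Ser. B 2 (2015).
\bibitem{NW} T. Nguyen and J.-N. Wang, Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media, Proc. Amer. Math. Soc. 140 (2012), 595--605.
\bibitem{Ves} V. G. Veselago, The electrodynamics of substances with simultaneously negative values of $\eps$ and $\mu$, Sov. Phys. Usp. 10 (1968).
\end{thebibliography}

\end{document}
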